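\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SPD}{\mathbb{S}^n_{++}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short convergence proof for the inductive Thompson mean\\ in the positive semidefinite cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inductive Thompson mean of symmetric positive definite (SPD) matrices is the limit of a cyclic walk along geodesics that are computed from extreme generalized eigenvalues alone. Mostajeran, Da Costa, Van Goffrier, and Sepulchre proved that the walk converges from every starting point and that its limit is the unique solution of an explicit equation. We give a short and elementary proof of this theorem. The weight that a geodesic initially places on its target is a monotone function of the current point. This forces the limit points of the normalized walk to coincide, and the scale then converges as a Ces\`aro average. The proof needs no fixed point theorem, no Lipschitz estimates for eigenvalues, and no metric inequality for geodesics.
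\end{abstract}

\section{Introduction}\label{sec:intro}

Averaging is a basic operation on data in the cone of symmetric positive definite (SPD) matrices. Diffusion tensors are averaged when medical images are smoothed or resampled \cite{Pennec}, and covariance matrices of brain signals are averaged to represent classes \cite{Barachant}. A standard choice of mean is the barycenter of the affine-invariant Riemannian metric. It can be reached by a walk that moves, at step $i$, a fraction $1/(i+1)$ of the way towards one of the data points. Such walks converge when the points are drawn at random \cite{Sturm} and when they are visited cyclically \cite{Holbrook,LimPalfia}. Related schemes for flows that contract the Thompson metric are studied in \cite{LekaPalfia}.

Riemannian geodesics are expensive to compute for large matrices. Mostajeran, Da Costa, Van Goffrier, and Sepulchre \cite{MDVS} therefore replaced them with geodesics of the Thompson metric constructed by Nussbaum \cite{Nussbaum}, which require only two generalized eigenvalues. Their main theorem \cite[section 4.3]{MDVS} says that the resulting cyclic walk converges from every initialization to the unique SPD solution of an explicit equation. Their proof first produces a solution by Brouwer's theorem. It then uses Lipschitz estimates to show that the $p$th cycle moves this solution by $O(p^{-2})$, combines this bound with a metric inequality of Nussbaum and Walsh \cite{NussbaumWalsh}, and controls the scale by a further geometric estimate. The later account \cite{MDVS2} refers to the same proof, and we know of no other.

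\subsection{Hilbert and Thompson geometries}

Let $\SPD$ be the set of real $n\times n$ SPD matrices, and write $A\preceq B$ if $B-A$ is positive semidefinite. For $A,B\in\SPD$, the extreme eigenvalues of $BA^{-1}$ depend continuously on $(A,B)$ and are given by the Rayleigh formulas
\begin{equation}\label{eq:rayleigh}
a=\lambda_{\min}(BA^{-1})=\min_{v\neq0}\frac{v^TBv}{v^TAv},
\qquad
b=\lambda_{\max}(BA^{-1})=\max_{u\neq0}\frac{u^TBu}{u^TAu}.
\end{equation}
In particular, $aA\preceq B\preceq bA$. The Thompson distance between $A$ and $B$ is $\log\max\{b,1/a\}$, and Hilbert's projective distance is $d_H(A,B)=\log(b/a)$. We only need the latter. It is unchanged when $A$ or $B$ is rescaled, and it vanishes exactly when $A$ and $B$ are proportional. By \eqref{eq:rayleigh},
\begin{equation}\label{eq:dH}
d_H(A,B)=\max_{u,v\neq0}\,\log\frac{q_{uv}(B)}{q_{uv}(A)},
\qquad\text{where}\quad q_{uv}(X)=\frac{u^TXu}{v^TXv}.
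\end{equation}

\subsection{Paper organization and contributions}

Our aim is to prove the theorem of \cite{MDVS} in full from \eqref{eq:rayleigh} and elementary calculus. In section~\ref{sec:geodesics}, we write the geodesic in an integral form that shows its initial weight to be monotone in the starting point. In section~\ref{sec:mean}, we deduce that a certain map $F$ strictly decreases $d_H$ (Lemma~\ref{lem:contract}). We also show that $F$ cannot narrow the range of any $q_{uv}$ on the set of limit points of the normalized walk (Lemma~\ref{lem:limit}). That set must then be a single point, and the theorem (Theorem~\ref{thm:main}) follows by a telescoping sum. No solution of the limit equation has to be constructed in advance.

The separation into projective and radial convergence, the scaling identities, and the map $F$ all come from \cite{MDVS}, where a normalization of $F$ is the map to which Brouwer's theorem is applied. What we add is the monotonicity of $F$ and its use on the set of limit points. Deriving strict contraction from strict monotonicity is a standard step in nonlinear Perron--Frobenius theory \cite{LemmensNussbaum}. Lemma~\ref{lem:limit} adapts the proof of the Stolz--Ces\`aro theorem. The principle behind it, that averaging keeps limit points inside the convex hull of the limit points of the averaged terms, goes back to Knopp (see \cite{Hardy}) and appears for fixed point iterations in the work of Mann \cite{Mann}. Our proof does not rely on any result of these works.

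\section{Geodesics}\label{sec:geodesics}

For $X,Y\in\SPD$, let $\alpha=\lambda_{\min}(YX^{-1})$ and $\beta=\lambda_{\max}(YX^{-1})$. The geodesic of \cite{Nussbaum,MDVS} is
\[
X*_tY=\varphi_X(t)\,Y+\psi_X(t)\,X,
\qquad
\varphi_X(t)=\frac{\beta^t-\alpha^t}{\beta-\alpha},
\qquad
\psi_X(t)=\frac{\beta\alpha^t-\alpha\beta^t}{\beta-\alpha},
\]
with $\varphi_X(t)=t\alpha^{t-1}$ and $\psi_X(t)=(1-t)\alpha^t$ when $\alpha=\beta$. In both cases,
\begin{equation}\label{eq:integral}
\varphi_X(t)=t\int_0^1\big((1-s)\alpha+s\beta\big)^{t-1}\,ds,
\qquad
\psi_X(t)=\alpha^t-\alpha\,\varphi_X(t).
\end{equation}
We denote the derivatives at $t=0$ by
\begin{equation}\label{eq:m}
m_X=\varphi_X'(0)=\int_0^1\frac{ds}{(1-s)\alpha+s\beta}>0,
\qquad
o_X=\psi_X'(0).
\end{equation}

\begin{lemma}[Geodesic coefficients]\label{lem:coeff}
Fix $Y\in\SPD$.
\begin{enumerate}
\item Positivity: $\varphi_X(t)>0$ and $\psi_X(t)>0$ for $0<t<1$.
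\item Expansion: $m_X$ and $o_X$ are continuous in $X$, and
\[
\varphi_X(t)=t\,m_X+O(t^2),\qquad \psi_X(t)=1+t\,o_X+O(t^2)
\]
as $t\to0$, uniformly for $X$ in any compact subset of $\SPD$.
\item Homogeneity: for $c>0$,
\[
(cX)*_tY=c^{1-t}(X*_tY),\qquad m_{cX}=c\,m_X,\qquad o_{cX}=o_X-\log c.
\]
\item Monotonicity: if $X\preceq X'$, then $m_X\leq m_{X'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:integral}, $0<\varphi_X(t)\leq t\alpha^{t-1}$, so $\psi_X(t)\geq(1-t)\alpha^t>0$.

2. The expressions \eqref{eq:integral} are smooth in $(\alpha,\beta,t)\in(0,\infty)^2\times\mathbb{R}$, and $(\alpha,\beta)$ is continuous in $X$. Apply Taylor's theorem in $t$.

3. Replacing $X$ by $cX$ divides $\alpha$ and $\beta$ by $c$. Hence $\varphi_{cX}(t)=c^{1-t}\varphi_X(t)$ and $\psi_{cX}(t)=c^{-t}\psi_X(t)$. This gives the first identity, and differentiation at $t=0$ gives the other two.

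4. By \eqref{eq:rayleigh}, neither $\alpha$ nor $\beta$ increases when $X$ is replaced by $X'$. Now use \eqref{eq:m}.
\end{proof}

\section{Inductive Thompson mean of SPD matrices}\label{sec:mean}

Fix $Y_1,\dots,Y_k\in\SPD$, and let $j(i)\in\{1,\dots,k\}$ be congruent to $i$ modulo $k$. The walk of \cite{MDVS} is defined as follows.

\begin{algo}\label{alg:walk}
Choose any $X_1\in\SPD$, and for $i\geq1$ set
\[
X_{i+1}=X_i*_{t_i}Y_{j(i)},\qquad t_i=\frac{1}{i+1}.
\]
\end{algo}

The walk stays in $\SPD$ by Lemma~\ref{lem:coeff}(1). We write $X_i=\tau_i\hat X_i$ with $\tau_i=\tr X_i$, and we show first that $\hat X_i$ converges and then that $\tau_i$ does.

\subsection{Mathematical preliminaries}

Let $\varphi^j_X$, $\psi^j_X$, $m^j_X$, $o^j_X$ be the quantities of section~\ref{sec:geodesics} for $Y=Y_j$. Define
\[
F(X)=\sum_{j=1}^k m^j_XY_j,
\qquad
E_j(X)=m^j_XY_j+o^j_XX,
\qquad
E(X)=\sum_{j=1}^kE_j(X).
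\]
Thus $E_j(X)$ is the initial velocity of the geodesic from $X$ to $Y_j$. These maps are continuous, $F$ takes values in $\SPD$, and $E(X)-F(X)$ is a scalar multiple of $X$.

\begin{lemma}[Strict contraction]\label{lem:contract}
If $A,B\in\SPD$ are not proportional, then
\[
d_H(F(A),F(B))<d_H(A,B).
\]
\end{lemma}

\begin{proof}
Let $a<b$ be as in \eqref{eq:rayleigh}, so that $aA\preceq B\preceq bA$. Monotonicity and homogeneity give
\begin{equation}\label{eq:sandwich}
a\,m^j_A\leq m^j_B\leq b\,m^j_A\qquad(1\leq j\leq k).
\end{equation}
Hence $F(B)-aF(A)$ and $bF(A)-F(B)$ are positive semidefinite. Since $a<b$, one of the two inequalities \eqref{eq:sandwich} for $j=1$ is strict. Since $Y_1$ is positive definite, so is the corresponding difference. The extreme eigenvalues of $F(B)F(A)^{-1}$ therefore lie in $[a,b]$ and miss at least one endpoint, so their ratio is less than $b/a$.
\end{proof}

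\subsection{Hilbert projective convergence}

By homogeneity,
\begin{equation}\label{eq:scale}
X_{i+1}=\tau_i^{\,i/(i+1)}\big(\hat X_i*_{t_i}Y_{j(i)}\big).
\end{equation}
Dividing by the trace gives
\begin{equation}\label{eq:direction}
\hat X_{i+1}=\frac{\hat X_i+r_iY_{j(i)}}{1+r_i\tr Y_{j(i)}},
\qquad
r_i=\frac{\varphi^{j(i)}_{\hat X_i}(t_i)}{\psi^{j(i)}_{\hat X_i}(t_i)}>0.
\end{equation}
So every $\hat X_i$ lies in the convex hull $\C$ of $\hat X_1$ and the matrices $Y_j/\tr Y_j$, which is a compact set of SPD matrices of trace one. Let $\Omega\subseteq\C$ be the set of limit points of $(\hat X_i)$. It is nonempty and compact.

\begin{lemma}[Limit points]\label{lem:limit}
For each $q=q_{uv}$,
\[
\min_{A\in\Omega}q(F(A))\;\leq\;\min_{A\in\Omega}q(A)\;\leq\;\max_{A\in\Omega}q(A)\;\leq\;\max_{A\in\Omega}q(F(A)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coeff}(2),
\begin{equation}\label{eq:r}
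i\,r_i=m^{j(i)}_{\hat X_i}+O(1/i).
\end{equation}
On $\C$, each $m^j_X$ is uniformly continuous and lies between two positive constants. So $r_i\to0$ and $\sum_ir_i=\infty$. It follows that $\hat X_{i+1}-\hat X_i\to0$, and that the products
\[
z_i=\prod_{p<i}\big(1+r_p\tr Y_{j(p)}\big)
\]
satisfy $z_{i+1}/z_i\to1$ and $z_i\to\infty$. In terms of $Z_i=z_i\hat X_i$, the recursion \eqref{eq:direction} reads $Z_{i+1}=Z_i+z_ir_iY_{j(i)}$. Any $k$ consecutive steps use each $Y_j$ once, so by \eqref{eq:r},
\begin{equation}\label{eq:cycle}
\frac{i}{z_i}\,(Z_{i+k}-Z_i)=\sum_{p=i}^{i+k-1}\frac{i\,z_p}{p\,z_i}\,(p\,r_p)\,Y_{j(p)}=F(\hat X_i)+R_i,
\qquad R_i\to0.
\end{equation}

Now take any $\kappa>\max_{A\in\Omega}q(F(A))$ and consider the linear functional $f(X)=u^TXu-\kappa\,v^TXv$. Then
\[
\limsup_{i\to\infty}f(F(\hat X_i))=\max_{A\in\Omega}f(F(A))<0,
\]
so \eqref{eq:cycle} gives $f(Z_{i+k})<f(Z_i)$ for all large $i$. Hence the sequence $f(Z_i)$ is bounded above. Dividing by $z_i\to\infty$ shows that $f\leq0$ on $\Omega$, that is, $q\leq\kappa$ on $\Omega$. This proves the last inequality of the lemma. The first follows by applying the last to $q_{vu}=1/q_{uv}$.
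\end{proof}

\begin{proposition}[Projective convergence]\label{prop:direction}
The sequence $(\hat X_i)$ converges to a matrix $\hat X\in\C$, and $F(\hat X)$ is proportional to $\hat X$.
\end{proposition}

\begin{proof}
Choose $A,B\in\Omega$ that maximize $d_H(A,B)$, and choose $q=q_{uv}$ that attains the maximum in \eqref{eq:dH}. Lemma~\ref{lem:limit} provides $A',B'\in\Omega$ with $q(F(A'))\leq q(A)$ and $q(F(B'))\geq q(B)$. By \eqref{eq:dH},
\[
d_H(F(A'),F(B'))\;\geq\;\log\frac{q(B)}{q(A)}\;=\;d_H(A,B)\;\geq\;d_H(A',B').
\]
By Lemma~\ref{lem:contract}, $A'$ and $B'$ are proportional, and hence equal, as both have trace one. The left-hand side is then zero, so $d_H(A,B)=0$. Thus $\Omega$ is a single point $\hat X$, and $\hat X_i\to\hat X$ by compactness. Lemma~\ref{lem:limit} now says that $q_{uv}(F(\hat X))=q_{uv}(\hat X)$ for all $u,v\neq0$, so $d_H(\hat X,F(\hat X))=0$.
\end{proof}

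\subsection{Convergence}

It remains to find the scale. Put $\mu=\frac1k\tr E(\hat X)$.

\begin{proposition}[Radial convergence]\label{prop:scale}
We have $\log\tau_i\to\mu$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coeff}(2), $\tr(X*_tY_j)=1+t\tr E_j(X)+O(t^2)$ uniformly for $X\in\C$. Taking the trace and then the logarithm in \eqref{eq:scale}, and using $\hat X_i\to\hat X$, we get
\[
(i+1)\log\tau_{i+1}-i\log\tau_i=\tr E_{j(i)}(\hat X)+\varepsilon_i,\qquad\varepsilon_i\to0.
\]
The left-hand side telescopes, and the first term on the right is periodic in $i$ with average $\mu$. Sum over $1\leq i<N$, divide by $N$, and let $N\to\infty$.
\end{proof}

We can now recover the theorem of \cite{MDVS}.

\begin{theorem}[Convergence]\label{thm:main}
The equation
\begin{equation}\label{eq:mean}
\sum_{j=1}^km^j_XY_j+\sum_{j=1}^ko^j_XX=0
\end{equation}
has exactly one solution $X^*$ in $\SPD$, and every sequence generated by Algorithm~\ref{alg:walk} converges to $X^*$. In particular, the limit depends neither on $X_1$ nor on the ordering of the $Y_j$.
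\end{theorem}

\begin{proof}
By Propositions~\ref{prop:direction} and~\ref{prop:scale}, $X_i\to X^*:=e^\mu\hat X$. Equation \eqref{eq:mean} is $E(X)=0$. Since $F(\hat X)$ is a multiple of $\hat X$, so is $E(\hat X)$, and comparing traces gives $E(\hat X)=k\mu\hat X$. By homogeneity,
\[
E(c\hat X)=c\big(E(\hat X)-k(\log c)\hat X\big)=ck(\mu-\log c)\hat X\qquad(c>0).
\]
So $X^*$ is a solution, and it is the only one proportional to $\hat X$.

If $X\in\SPD$ is any solution, then $F(X)$ is proportional to $X$. Hence $d_H(F(X),F(\hat X))=d_H(X,\hat X)$, and $X$ is proportional to $\hat X$ by Lemma~\ref{lem:contract}. Therefore $X=X^*$. Finally, \eqref{eq:mean} does not involve $X_1$ and is symmetric in the $Y_j$.
\end{proof}

\begin{remark}
The proof also covers the extensions noted in \cite{MDVS}, to Hermitian matrices and to general cones. Let $K$ be a closed convex cone with nonempty interior in a finite-dimensional real vector space, with $K\cap(-K)=\{0\}$. Fix an interior point $e$, and let $\Sigma$ be the compact set of linear functionals $g$ with $g\geq0$ on $K$ and $g(e)=1$. For interior points $x$ and $y$, the numbers $\alpha$ and $\beta$ are the minimum and maximum of $g(y)/g(x)$ over $\Sigma$, and so they are continuous in $(x,y)$. Replace the functionals $X\mapsto u^TXu$ by the elements of $\Sigma$, the trace by a linear functional that is positive on $K\setminus\{0\}$, and ``positive definite'' by ``interior to $K$''. Every step then goes through unchanged. The Lipschitz hypothesis stated in \cite{MDVS} for this extension is not used.
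\end{remark}

\subsection{Computation of the limit}

The same monotonicity gives a linearly convergent way to compute the ray through $X^*$. This is not needed for Theorem~\ref{thm:main}. Birkhoff's theorem \cite{Birkhoff,LemmensNussbaum} states that if a linear map sends the interior of one closed cone into a set of Hilbert diameter at most $\Delta<\infty$ in the interior of another, then it multiplies Hilbert distances by at most $\tanh(\Delta/4)$.

\begin{proposition}[Power iteration]
Let $\Delta=\max_{j,l}d_H(Y_j,Y_l)$. For all $X\in\SPD$ and $p\geq1$,
\[
d_H(F^p(X),X^*)\leq\tanh(\Delta/4)^p\,d_H(X,X^*).
\]
\end{proposition}

\begin{proof}
The map $F$ is the composition of $X\mapsto(m^1_X,\dots,m^k_X)\in\mathbb{R}^k_{>0}$ with the linear map $w\mapsto\sum_jw_jY_j$. The first map does not increase Hilbert distances, by \eqref{eq:sandwich}. The image of the second has diameter at most $\Delta$ by \eqref{eq:dH}, because $q_{uv}(\sum_jw_jY_j)$ lies between the least and the greatest of the $q_{uv}(Y_j)$. Apply Birkhoff's theorem, and recall that $F$ fixes the ray through $X^*$.
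\end{proof}

The point $X^*$ is recovered from the trace-one point $\hat X$ of this ray as $X^*=\exp\big(\tfrac1k\tr E(\hat X)\big)\hat X$.

\section{Conclusions}

Up to scale, the inductive Thompson walk accumulates the data matrices with weights that are, to first order, monotone and homogeneous in the current point. We have shown that this fact makes the direction of the walk converge, after which its scale is a Ces\`aro average. Existence and uniqueness of the solution of the mean equation come out of the same argument, which applies in any finite-dimensional closed cone with nonempty interior. It also identifies the mean as an eigenvector of an order-preserving map, and so as a point that can be computed by power iteration.

\end{document}
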